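\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}_3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\claim}[2]{\par\medskip\noindent\hangindent=2.2em
  \makebox[2.2em][l]{(#1)}\textsl{#2}\par\medskip\noindent\ignorespaces}

\begin{document}
\title{Nowhere-zero $3$-flows on surfaces.\\ The size and density of flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if Tutte's $3$-flow conjecture fails for a graph of Euler genus at most $g$, then it fails for such a graph with $O(g)$ vertices. Thus on each surface the conjecture reduces to a finite check. We also show that a $\ZZ$-flow-critical graph with $n$ vertices and Euler genus $g\ge1$ has at most $5n/2+2g-5$ edges. This improves a bound of Dvo\v{r}\'ak and Mohar, and proves the $\ZZ$-connectivity conjecture of Jaeger, Linial, Payan and Tarsi for the torus and the Klein bottle.
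\end{abstract}

\section{Introduction}

Gr\"otzsch~\cite{Gro} proved that triangle-free planar graphs are $3$-colorable. By duality, $4$-edge-connected planar graphs have nowhere-zero $3$-flows, and Tutte conjectured that planarity is not needed.

\begin{conjecture}\label{conj:tutte}
Every $4$-edge-connected graph has a nowhere-zero $3$-flow.
\end{conjecture}

Steinberg and Younger~\cite{SY} confirmed this for the projective plane, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} for $6$-edge-connected graphs. Kochol~\cite{Koc} reduced it to $5$-edge-connected graphs. It would therefore follow from the next conjecture, due to Jaeger, Linial, Payan and Tarsi~\cite{JLPT}. (The terms are defined in Section~\ref{sec:def}.)

\begin{conjecture}\label{conj:jlpt}
Every $5$-edge-connected graph is $\ZZ$-connected.
\end{conjecture}

Conjecture~\ref{conj:jlpt} is known for the plane~\cite{RTY} and for the projective plane~\cite{dJR}.

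On the coloring side, Thomassen~\cite{Tho03} proved that each surface carries only finitely many $4$-critical graphs of girth at least five. This does not give a corresponding statement about flows. Outside the plane a flow need not come from a coloring of the dual, and the dual of a highly edge-connected graph may have many short non-contractible cycles. Our first result is a finiteness theorem for flows, with a linear bound.

\begin{theorem}\label{thm:finite}
There is an absolute constant $K$ such that the following holds for every $g$. If some $4$-edge-connected graph of Euler genus at most $g$ has no nowhere-zero $3$-flow, then some such graph has at most $Kg$ vertices.
\end{theorem}

In particular, for any given surface a finite computation decides whether Conjecture~\ref{conj:tutte} holds there.

Our second result concerns all flow-critical graphs, whatever their connectivity. Dvo\v{r}\'ak and Mohar~\cite{DM} extended the dual of the bound of Kostochka and Yancey~\cite{KY} to surfaces, as follows.

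\begin{theorem}\label{thm:dm}
If $(G,\beta)$ is flow-critical and $G$ has Euler genus $g$, then $|E(G)|\le\frac52|V(G)|+\frac52g-4$.
\end{theorem}

The coefficient of $|V(G)|$ is best possible. They asked for the least $\alpha$ such that $\ZZ$-flow-critical graphs have at most $\frac52|V(G)|+\alpha g+O(1)$ edges, and deduced $\alpha\ge1$ from examples of Li et al.~\cite{Li}. We show that $\alpha\le2$.

\begin{theorem}\label{thm:density}
If $(G,\beta)$ is flow-critical and $G$ has Euler genus $g\ge1$, then $|E(G)|\le\frac52|V(G)|+2g-5$.
\end{theorem}

A graph that is $5$-edge-connected but not $\ZZ$-connected has, for a suitable boundary, a flow-critical contraction of minimum degree at least five. By Theorems~\ref{thm:dm} and~\ref{thm:density} that contraction has Euler genus at least three. This settles the next two surfaces in Conjecture~\ref{conj:jlpt}.

\begin{corollary}
Every $5$-edge-connected graph that can be drawn in the torus or in the Klein bottle is $\ZZ$-connected.
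\end{corollary}

We do not prove either conjecture in general, and we do not determine $\alpha$, which we expect to be $1$.

The proof of Theorem~\ref{thm:density} uses the potential method of~\cite{KY} in the form given to it in~\cite{DM}. We show that in a minimal counterexample two triangles share an edge only in a very restricted way, so that there are at most $|E(G)|/3$ triangles. We then combine Euler's formula with a bound on $|E(G)|$ that does not involve the surface. The proof of Theorem~\ref{thm:finite} starts from the linear bound of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} on critical graphs in a disk. Postle and Thomas~\cite{PT} discovered that bounds of this kind force a large critical graph to contain a long narrow cylinder. We give a direct argument for this in our setting, and then shorten the cylinder by a standard finite-state replacement.

Section~\ref{sec:def} contains the definitions and the results we quote from~\cite{DM}. In Section~\ref{sec:dense} we bound the number of edges of a flow-critical graph, and in Section~\ref{sec:exc} we examine the extremal planar graphs. Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}. Section~\ref{sec:disk} treats disks, and Section~\ref{sec:min} completes the proof of Theorem~\ref{thm:finite}.

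\section{Definitions}\label{sec:def}

Graphs are finite and may have parallel edges. Loops are deleted whenever they arise. We write $g(G)$ for the Euler genus of $G$; it does not increase under taking minors, and it is additive over components~\cite{MT}. A set $X\subseteq V(G)$ is \emph{connected} if $G[X]$ is, and $d(X)$ denotes the number of edges with exactly one end in $X$. A \emph{diamond} consists of two triangles $uvx$ and $uvy$ with $x\ne y$. Its \emph{spine} is the edge $uv$, and its \emph{tips} are $x$ and $y$.

Let $G$ be a connected graph with a fixed orientation. A \emph{boundary} is a function $\beta:V(G)\to\ZZ$ with sum zero. A \emph{flow} in $(G,\beta)$ is a function $E(G)\to\ZZ$ whose net outflow at each vertex $v$ is $\beta(v)$. It is \emph{nowhere-zero} if it omits the value $0$. The graph $G$ has a nowhere-zero $3$-flow if and only if $(G,0)$ has a nowhere-zero flow. It is \emph{$\ZZ$-connected} if $(G,\beta)$ has a nowhere-zero flow for every boundary $\beta$.

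If $\PP$ is a partition of $V(G)$ into connected sets, then the \emph{contraction} $G/\PP$ is obtained by identifying each part to a vertex, whose boundary value is the sum of $\beta$ over the part. We write $G/X$ if all parts other than $X$ are singletons. The pair $(G,\beta)$ is \emph{flow-critical} if it has no nowhere-zero flow, but each of its proper contractions has one. The graph $G$ is \emph{$\ZZ$-flow-critical} if $(G,0)$ is flow-critical. Every pair with no nowhere-zero flow has a flow-critical contraction.

Let $(G,\beta)$ be flow-critical, and let $X$ be connected with $|X|\ge2$. A nowhere-zero flow in $G/X$ cannot be completed on the edges of $G[X]$, and so $G[X]$ is not $\ZZ$-connected. It follows that $G$ has no $\ZZ$-connected subgraph with more than one vertex, and in particular $G$ is simple. Moreover, $G$ has no cutvertex, since flows on the two sides of a cutvertex could be combined.

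Let $H_1$ and $H_2$ be disjoint graphs, let $u,v\in V(H_1)$ be distinct, and let $e\in E(H_2)$. To \emph{glue $H_2-e$ to $H_1$} is to delete $e$ and identify its ends with $u$ and $v$. The other vertices of $H_2$ form the \emph{interior} of the gluing. Let $\OO$ be the smallest class that contains $K_4$ and is closed under gluing. By induction, every $H\in\OO$ is simple, contains $K_4$, and satisfies $2|E(H)|=5|V(H)|-8$. Following~\cite{DM}, a graph is \emph{exceptional} if it is $K_2$ or a plane dual of a planar $4$-Ore graph. We need only that every exceptional graph other than $K_2$ belongs to $\OO$, together with the following three results from~\cite{DM}.

\begin{theorem}\label{thm:quote}\leavevmode
\begin{itemize}
\item[\rm(a)] If $(G,\beta)$ is flow-critical and $G$ is planar, then $G$ is exceptional or $5|V(G)|-2|E(G)|\ge9$.
\item[\rm(b)] If $G$ is exceptional and $\beta$ is a non-zero boundary, then $(G,\beta)$ has a nowhere-zero flow.
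\item[\rm(c)] If $X\subseteq V(G)$ is connected, then $g(G)\ge g(G/X)+g(G[X])$.
\end{itemize}
\end{theorem}

\section{Dense graphs}\label{sec:dense}

In this section we show that a flow-critical graph has fewer than three edges per vertex. The argument combines the sign-changing method of Bang~\cite{Bang} with maximum-entropy weights on spanning trees. Closely related bounds have appeared in recent work on Jaeger's circular flow conjecture (see~\cite{Nas}), and we claim no novelty for the lemma.

\begin{lemma}\label{lem:dense}
If $(G,\beta)$ is flow-critical, then $|E(G)|\le3|V(G)|-4$.
\end{lemma}

\begin{proof}
Suppose not. Among the subgraphs $H$ of $G$ with $|V(H)|\ge2$ and $|E(H)|=3|V(H)|-3$ choose one with fewest vertices, and let $E=E(H)$. By a theorem of Nash-Williams~\cite{NW}, $H$ is the union of three edge-disjoint spanning trees. We obtain a contradiction by showing that $H$ is $\ZZ$-connected.

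For $\lambda\in\mathbb R^E$ let
$$F(\lambda)=\log\sum_T \exp\Bigl(\sum_{e\in T}\lambda_e\Bigr)-\frac13\sum_{e\in E}\lambda_e,$$
where $T$ ranges over the spanning trees of $H$. The three trees show that $F\ge0$. Let $\delta=1/(3|E|)$. At a minimum of $F(\lambda)+\delta\sqrt{1+\|\lambda\|^2}$ the gradient of $F$ has norm less than $\delta$. Fix such a $\lambda$ and put $c_e=\exp(\lambda_e)$. Choose a spanning tree with probability proportional to $\prod_{e\in T}c_e$, and let $p_e$ be the probability that it contains $e$. Since $\partial F/\partial\lambda_e=p_e-1/3$, we have $p_e<1/3+\delta$.

Let $B_e$ be the signed incidence vector of $e$, let $L=\sum_ec_eB_eB_e^{\mathsf T}$, and let $L^+$ be the inverse of $L$ on the vectors with sum zero. By Kirchhoff's theorem, $p_e=c_eB_e^{\mathsf T}L^+B_e$.

Let $\beta'$ be a boundary for $H$. Consider the vectors $b=\sum_ez_eB_e$, where all $z_e$ are odd integers and $b\equiv\beta'\pmod3$. Such vectors exist, because $H$ is connected. Choose one that minimizes $b^{\mathsf T}L^+b$. Comparing $b$ with $b\pm6B_e$ gives $|B_e^{\mathsf T}L^+b|\le3B_e^{\mathsf T}L^+B_e$. Hence the numbers $i_e=c_eB_e^{\mathsf T}L^+b$ satisfy
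$$|i_e|\le3p_e<1+1/|E|\qquad\text{and}\qquad\sum_ei_eB_e=b.$$
Therefore $|\sum_{v\in X}b(v)|<d(X)+1$ for every $X\subseteq V(H)$, and by integrality this quantity is at most $d(X)$. Also $b(v)\equiv\deg_H(v)\pmod2$ for every $v$. By Hakimi's theorem~\cite{Hak} these conditions imply that $H$ has an orientation in which out-degree minus in-degree equals $b$. Sending one unit along every edge of this orientation gives a nowhere-zero flow in $(H,\beta')$.
\end{proof}

\section{Exceptional graphs}\label{sec:exc}

A non-empty set $W$ of vertices is \emph{light} if at most $5|W|/2$ edges have an end in $W$. If $H\in\OO$ and $ab\in E(H)$, then $V(H)\setminus\{a,b\}$ is light, because $2|E(H)|=5|V(H)|-8$. In particular, the interior of a gluing of two members of $\OO$ is light.

\begin{lemma}\label{lem:exc}
Let $H\in\OO$, and let $z$ and $x$ be distinct vertices of $H$. Then
\begin{itemize}
\item[\rm(i)] $H$ has a light set containing neither $z$ nor $x$, or
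\item[\rm(ii)] $H-z$ contains $K_4$, or
\item[\rm(iii)] some vertex other than $x$ has degree three in $H$ and is an end of the spine of a diamond in $H-z$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. If $H=K_4$, then (i) holds. Otherwise $H$ is obtained by gluing $H_2-e$ to $H_1$ at vertices $u$ and $v$, where $H_1,H_2\in\OO$. Choose this representation so that its interior $W$ is as small as possible. If $z\in W$, then (ii) holds, since $H_1$ contains $K_4$. If $z,x\notin W$, then (i) holds. So let $z\in V(H_1)$ and $x\in W$.

Suppose that $z\in\{u,v\}$, say $z=u$, and apply the induction hypothesis to $H_1$, $z$ and $v$. The gluing adds no edge at a vertex of $H_1$ other than $z$ and $v$, and so each of the three outcomes carries over to $H$, $z$ and $x$.

We may thus assume that $z\notin V(H_2)$. If $H_2=K_4$, then the vertex of $W$ other than $x$ satisfies (iii). Otherwise $H_2$ is obtained by gluing $H_4-e'$ to $H_3$, where $H_3,H_4\in\OO$. If $e\in E(H_3)$, then we can obtain $H$ by gluing $H_3-e$ to $H_1$ and then gluing $H_4-e'$ to the result, contrary to the choice of $W$. Hence $H_3$ is a subgraph of $H-z$, and (ii) holds.
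\end{proof}

\section{Density}\label{sec:density}

For a graph $H$ let
$$\sigma(H)=5|V(H)|-2|E(H)|\qquad\text{and}\qquad\pi(H)=\sigma(H)+4g(H).$$
For $X\subseteq V(H)$ let $\rho(X)=\pi(H[X])-5$, so that singletons have $\rho=0$. If $\PP$ is a partition of $V(H)$ into connected sets, then
\begin{equation}\tag{$*$}
\pi(H)\ge\pi(H/\PP)+\sum_{X\in\PP}\rho(X).
\end{equation}
Indeed, the terms that count vertices and edges agree on the two sides, and the terms involving the genus are compared by Theorem~\ref{thm:quote}(c).

\bigskip\noindent\textbf{Proof of Theorem~\ref{thm:density}.}
We must show that $\pi(G)\ge10$ whenever $(G,\beta)$ is flow-critical and $G$ is not planar. Let $(G,\beta)$ be a counterexample with fewest vertices, and let $V=V(G)$. Thus $\pi(G)\le9$ and $|V|\ge5$. By Theorem~\ref{thm:quote}(a) and minimality, every smaller flow-critical pair has $\pi\ge8$, with equality only if its graph is exceptional, and has $\pi\ge10$ if its graph is not planar.

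\claim{1}{Let $X\ne V$ be connected with $|X|\ge2$. Then $\rho(X)\ge3$, with equality only if $G[X]$ is exceptional. If $G[X]$ is not planar, then $\rho(X)\ge5$.}
We prove (1) by induction on $|X|$. Since $G[X]$ is not $\ZZ$-connected, for some boundary it has a flow-critical contraction $G[X]/\PP$. If all parts of $\PP$ are singletons, then the preceding paragraph applies. Otherwise some part has $\rho\ge3$ by induction, and ($*$) gives $\rho(X)\ge8+3-5=6$. This proves (1).

\claim{2}{No set $W$ with $|V\setminus W|\ge2$ is light. In particular, $G$ has minimum degree at least three, and no two vertices of degree three are adjacent.}
To prove (2), let $W$ be light and let $H=G-W$. Then $\sigma(G)\ge\sigma(H)$. If $H$ is disconnected, then $\pi(H)\ge10$, because each component has $\pi\ge5$ by (1). If $H$ is connected and not planar, then $\pi(H)\ge10$ by (1). In both cases $\pi(G)\ge10$. If $H$ is connected and planar, then $\sigma(H)\ge8$, and so $\pi(G)\ge12$. Each case is contradictory, which proves (2).

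\claim{3}{Let $G$ have a diamond with spine $uv$ and tips $x,y$. Assume that $x$ is adjacent to $y$, or that $G$ contains no $K_4$. Then there is a connected set $Z$ with $u,v,y\in Z$ and $x\notin Z$ such that $G[Z]$ is not planar, $\rho(Z)=5$, and $(G-\{xu,xv\})/Z$ is exceptional.}
To prove (3), let $G_0=G-\{xu,xv\}$. This graph is connected, since $x$ has degree at least three and is not a cutvertex. A nowhere-zero flow in $G_0/\{u,v\}$ would give a flow in $(G,\beta)$ that is zero on $xu$ and $xv$ and non-zero elsewhere, except possibly on $uv$. Adding one unit around the triangle $uvx$ in a suitable direction would make it nowhere-zero. Hence $G_0/\{u,v\}$ has no nowhere-zero flow, and so it has a flow-critical contraction $G'=G_0/\PP$.

Let $Z$ be the part of $\PP$ that contains $u$ and $v$. We have $x\notin Z$, for otherwise $G'=G/\PP$ would be a proper contraction of $G$. We have $y\in Z$, because $G'$ is simple.

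We claim that $\rho(Z)\ge4$. Otherwise $G[Z]$ is exceptional by (1). As $|Z|\ge3$, it contains $K_4$, and so $x$ is adjacent to $y$ by assumption. Take a nowhere-zero flow in $G/(Z\cup\{x\})$. There are at least three edges between $x$ and $Z$, and hence at least two ways to give them non-zero values that produce the required outflow at $x$. These leave different boundaries on $G[Z]$, and one of those boundaries is non-zero. By Theorem~\ref{thm:quote}(b) we can complete the flow in $G$, a contradiction.

The graph $G'$ is obtained from $G/\PP$ by deleting two edges. Thus ($*$) gives
$$9\ge\pi(G)\ge\pi(G')-4+\sum_{X\in\PP}\rho(X).$$
Since $\pi(G')\ge8$, the sum is at most five. By (1), $Z$ is the only part that is not a singleton. Since $\rho(Z)\ge4$, we have $\pi(G')\le9$, and so $G'$ is planar. If $G[Z]$ were planar too, then $\sigma(G)=\sigma(G')-4+\rho(Z)\ge8$, and hence $\pi(G)\ge12$. So $G[Z]$ is not planar. It follows that $\rho(Z)=5$ and $\pi(G')=8$. This proves (3).

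\claim{4}{The graph $G$ contains no $K_4$.}
To prove (4), let $u,v,x,y$ be pairwise adjacent, and let $Z$ and $G'$ be as above. The edge $xy$ joins $x$ to the contracted vertex of $G'$. If $G'\ne K_2$, then $V\setminus(Z\cup\{x\})$ is light in $G'$, and hence in $G$, contrary to (2). So $G'=K_2$, and $x$ has degree three in $G$. By symmetry $y$ also has degree three, contrary to (2). This proves (4), and so (3) applies to every diamond.

\claim{5}{Both ends of the spine of a diamond have degree at least four.}
To prove (5), use the notation of (3) and suppose that $u$ has degree three. In $G[Z]$ its only neighbors are the adjacent vertices $v$ and $y$. Hence $G[Z]-u$ is connected and has the same Euler genus as $G[Z]$. Therefore it is not planar and $\rho(Z\setminus\{u\})=4$, contrary to (1). This proves (5).

\claim{6}{Both tips of a diamond have degree three.}
To prove (6), let $x$ be a tip, let $Z$ and $G'$ be as above, and let $z$ be the vertex of $G'$ obtained from $Z$. If $G'=K_2$, then $x$ has degree three. Otherwise $G'\in\OO$, and we apply Lemma~\ref{lem:exc} to $G'$, $z$ and $x$. The graph $G'-z$ is a subgraph of $G$, and the vertices other than $z$ and $x$ are incident with the same edges in $G'$ as in $G$. So the outcomes (i), (ii) and (iii) contradict (2), (4) and (5), respectively. This proves (6).

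\medskip
Let $G$ have $n$ vertices, $m$ edges, $t$ triangles, and $n_3$ vertices of degree three. By (5), each vertex of degree three lies in at most one triangle. By (6), the triangles with no such vertex are pairwise edge-disjoint. They avoid the edges incident with vertices of degree three, of which there are $3n_3$ by (2). Consequently
$$t\le n_3+(m-3n_3)/3=m/3.$$
Take a $2$-cell embedding of $G$ in a surface of Euler genus $g(G)$, and let it have $f$ faces. As $G$ is simple and has minimum degree at least three, all faces have length at least three, and the faces of length three are bounded by distinct triangles. Thus $2m\ge4f-t$. By Euler's formula and Lemma~\ref{lem:dense},
$$\pi(G)=5n-2m+4(2-n+m-f)=8+n+2m-4f\ge8+n-\frac m3\ge8+\frac43,$$
contrary to $\pi(G)\le9$.\qed

\section{Disks}\label{sec:disk}

We now turn to Theorem~\ref{thm:finite}. Call a graph \emph{bad} if it has no edge-cut of size one or three and no nowhere-zero $3$-flow. A \emph{minimal counterexample} for $g$ is a bad graph of Euler genus at most $g$, without isolated vertices, that has as few edges as possible.

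We use the following splitting lemma of Zhang~\cite{Zha}. To \emph{split off} two edges $va$ and $vb$ is to replace them by an edge $ab$.

\begin{lemma}\label{lem:split}
Let the smallest odd edge-cut of $G$ have size $k$, and let $v$ be a vertex whose degree is neither $2$ nor $k$. For every cyclic order of the edges at $v$, some two consecutive edges can be split off without creating an odd edge-cut of size less than $k$.
\end{lemma}

\begin{lemma}\label{lem:min}
A minimal counterexample $G$ is $\ZZ$-flow-critical, $4$-edge-connected, $5$-regular and not planar.
\end{lemma}

\begin{proof}
Clearly $G$ is connected. Contraction creates no new edge-cuts, and so $G$ is $\ZZ$-flow-critical. Hence for every edge $e$ there is a flow in $(G,0)$ that vanishes exactly on $e$. This rules out edge-cuts of size two, and so $G$ is $4$-edge-connected.

Since $G$ is not Eulerian, it has a smallest odd edge-cut, of size $k\ge5$, say. Splitting off two edges that are consecutive in an embedding does not increase the Euler genus, and it cannot create a nowhere-zero $3$-flow. By Lemma~\ref{lem:split} and minimality, $G$ is $k$-regular. Lemma~\ref{lem:dense} gives $k=5$, and Theorem~\ref{thm:dm} shows that $G$ is not planar.
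\end{proof}

We need two results on coloring. The first is a strengthening of Gr\"otzsch's theorem~\cite{Gro,Tho94}.

\begin{theorem}\label{thm:four}
In a loopless triangle-free plane graph, every $3$-coloring of a cycle of length at most four extends to the part of the graph drawn inside that cycle.
\end{theorem}

The second was proved with a larger constant by Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT}. The constant below is due to Dvo\v{r}\'ak and Kawarabayashi~\cite{DK}.

\begin{theorem}\label{thm:disk}
Let $H$ be a connected plane graph of girth at least five whose outer face is bounded by a cycle $C$. Suppose that for every $e\in E(H)\setminus E(C)$ some $3$-coloring of $C$ extends to $H-e$ but not to $H$. Then $|V(H)|\le\frac{37}3|V(C)|$.
\end{theorem}

Let $G$ be a minimal counterexample, drawn in a surface $\Sigma$ of Euler genus $\gamma=g(G)\ge1$. All curves in $\Sigma$ that we consider avoid the vertices of $G$ and cross its edges transversally, finitely many times. The \emph{length} of a curve is its number of crossings with $G$. A \emph{cut graph} is a graph $\Gamma$ of maximum degree at most three, drawn in $\Sigma$ by such curves with its vertices off $G$, such that $\Sigma\setminus\Gamma$ is an open disk. Its \emph{length} is the total length of its edges.

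Let $\Gamma$ be a cut graph of length $L$. Cutting $\Sigma$ along $\Gamma$ produces a closed disk $\Delta$, and turns $G$ into a graph $\widehat G$ drawn in $\Delta$. The vertices of $\widehat G$ are those of $G$, together with $2L$ vertices of degree one on the boundary of $\Delta$, which we call \emph{terminals}.

\begin{lemma}\label{lem:area}
If $\Gamma$ has length $L$, then $|V(G)|\le16L$.
\end{lemma}

\begin{proof}
Consider a component of $\widehat G$ with $l$ terminals, and with a non-empty set $X$ of other vertices. It suffices to show that $|X|\le8l$. Since $G$ is connected and not planar, $l\ge1$. Identify the $l$ terminals to a single vertex $z$, obtaining a plane graph $J$ in which $J-z$ is connected. For $Y\subseteq X$, the numbers of edges leaving $Y$ in $J$ and in $G$ both have the parity of $|Y|$, and the first is at least the second. Thus $J$ has no edge-cut of size one or three.

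Let $H$ be the plane dual of $J$, with the outer face corresponding to $z$. Then $H$ has no loops or triangles, and its outer face is bounded by a cycle $C$ of length $l$. Let $e$ be an edge of $J-z$, and let $e^*$ be the dual edge. A flow in $(G,0)$ that vanishes exactly on $e$ induces a flow in $(J,0)$, and hence a $3$-coloring $\phi_e$ of $H-e^*$. The restriction of $\phi_e$ to $C$ does not extend to $H$. Indeed, an extension would give new values on the edges of $J-z$, and these would turn our flow into a nowhere-zero flow in $(G,0)$.

Suppose that $H$ has a cycle $C'$ of length two or four. The faces inside $C'$ correspond to a set $Y\subseteq X$ of even size that is connected in $J$. Choose an edge $e$ of $J[Y]$. Then $e^*$ lies inside $C'$. By Theorem~\ref{thm:four} we can change $\phi_e$ inside $C'$ to obtain a $3$-coloring of $H$, a contradiction. Hence $H$ has girth at least five, and Theorem~\ref{thm:disk} gives $|V(H)|\le37l/3$. Finally, $2|E(H)|=5|X|+l$ and $|X|=|E(H)|-|V(H)|+1$. Therefore $3|X|=2|V(H)|-l-2\le24l$.
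\end{proof}

\section{Minimal counterexamples}\label{sec:min}

By the planar separator theorem~\cite{LT} there is an absolute constant $r\ge1$ with the following property. From every planar graph with $n$ vertices and maximum degree at most five one can delete at most $n/32$ edges so that every remaining component has at most $r$ vertices.

\bigskip\noindent\textbf{Proof of Theorem~\ref{thm:finite}.}
A $4$-edge-connected graph with no nowhere-zero $3$-flow is bad. So we may let $G$ be a minimal counterexample for $g$, and let $\Sigma$ and $\gamma\le g$ be as in Section~\ref{sec:disk}. Let $\Gamma$ be a cut graph of minimum length $L$, and let $\Delta$ and $\widehat G$ be as before. By Lemmas~\ref{lem:min} and~\ref{lem:area} it suffices to show that $L=O(\gamma)$.

We may assume that $\Gamma$ has no vertex of degree one. After suppressing vertices of degree two, $\Gamma$ is either a single closed curve, which we regard as one edge, or a cubic graph with $3\gamma-3$ edges. We call its edges \emph{branches}. The boundary of $\Delta$ consists of at most $6\gamma$ \emph{sides}, two copies of each branch. A \emph{chord} is a simple arc in $\Delta$ that meets the boundary exactly in its ends, where the ends correspond to distinct interior points of branches and are not terminals. A chord divides $\Delta$ into two disks.

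\claim{1}{Let $R$ be a chord, and let $A$ be a subarc of a branch with no end of $R$ in its interior. If the two copies of $A$ lie in different disks determined by $R$, then $A$ is no longer than $R$.}
Indeed, adding $R$ to $\Gamma$ and removing the interior of $A$ produces another cut graph, and $\Gamma$ is a shortest one. In particular, a chord with both ends on one side is at least as long as the part of that side between its ends.

\claim{2}{There are two distinct sides joined by at least $L/(60r\gamma)$ pairwise disjoint paths of $\widehat G$, each with at most $r$ internal vertices.}
To prove (2), choose a set $F$ of at most $|V(G)|/32$ edges of $\widehat G$, none incident with a terminal, such that each component of $\widehat G-F$ contains at most $r$ vertices of $G$. Call these components \emph{pieces}. Each piece has at most $5r$ terminals. By Lemma~\ref{lem:area}, the edges of $F$ have at most $L$ ends in total.

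Let $Q$ be a piece that has terminals, all of them on one side $S$. Draw a chord that starts on $S$ just before the first terminal of $Q$, runs closely around $Q$, and ends on $S$ just after the last terminal of $Q$. It crosses only edges of $F$, at most once for each end of such an edge in $Q$. By (1), the number of terminals of $Q$ is at most the number of these ends. So pieces of this kind contain at most $L$ of the $2L$ terminals, and at least $L/(5r)$ pieces meet two or more sides.

In each of those pieces choose a path between two distinct sides. The paths are disjoint, and so the pairs of sides that they join form an outerplanar graph on at most $6\gamma$ vertices. Hence fewer than $12\gamma$ pairs occur. This proves (2).

\medskip
Let $P_1,\ldots,P_N$ be paths as in (2), joining sides $S$ and $S'$ and listed from left to right. It remains to bound $N$ by an absolute constant. Let $R_i$ be a chord that runs closely along the left of $P_i$. Since $G$ is $5$-regular, $R_i$ has length at most $3r$. Let $s_i$ and $s_i'$ be the points of $\Gamma$ that correspond to the ends of $R_i$ on $S$ and $S'$. We may assume that these $2N$ points are distinct.

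Let $b$ be the branch of which $S$ is a copy, ordered so that $s_1<\cdots<s_N$. For $i<j$ the subarc $[s_i,s_j]$ of $b$ has length at least $j-i$.

\claim{3}{If $N>6r+2$, then $S'$ is the other copy of $b$, and $s_1'<\cdots<s_N'$.}
To prove (3), suppose first that the other copy of $b$ is not $S'$. Then it lies to the left of $R_1$ or to the right of $R_N$. Applying (1) to $[s_1,s_N]$ and to $R_1$ or $R_N$, respectively, gives $N-1\le3r$.

So $S'$ is a copy of $b$, and the sequence $(s_i')$ is monotone. Suppose that it decreases, and let $i=3r+2$. If $s_i<s_i'$, then $R_i$ separates the two copies of $[s_1,s_i]$. If $s_i>s_i'$, then it separates the two copies of $[s_i,s_N]$. Both subarcs have length greater than $3r$, contrary to (1). This proves (3).

\medskip
We may assume that the conclusion of (3) holds. Let $A_i$ be the subarc of $b$ between $s_i$ and $s_i'$. The chord $R_i$ separates its two copies, and so $A_i$ has length at most $3r$ by (1). Thus $C_i=R_i\cup A_i$ is a simple closed curve in $\Sigma$ of length at most $6r$.

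\claim{4}{If $j-i>12r$, then $C_i$ and $C_j$ are disjoint and bound an annulus that contains a vertex of $G$.}
To prove (4), note that $A_i$ and $A_j$ are disjoint, and that the subarc $M$ of $b$ between them has length greater than $6r$. Take the part of $\Delta$ between $R_i$ and $R_j$, and identify the two copies of $M$. The result is an annulus $\Lambda\subseteq\Sigma$ bounded by $C_i$ and $C_j$, and it meets $\Gamma$ in $A_i\cup M\cup A_j$.

Suppose that $\Lambda$ contains no vertex of $G$. Then $G\cap\Lambda$ consists of at most $6r$ disjoint arcs with ends on the boundary of $\Lambda$. The ends of $M$ can be joined in $\Lambda$ by a simple arc $M'$ that crosses each of these arcs at most once. Some homeomorphism of $\Lambda$ that fixes its boundary maps $M$ to $M'$. Hence replacing $M$ by $M'$ gives a shorter cut graph, a contradiction. This proves (4).

\medskip
For $k\ge1$ with $1+k(12r+1)\le N$, let $\Lambda_k$ be the annulus given by (4) for $C_1$ and $C_{1+k(12r+1)}$. These annuli are nested, and each contains more vertices of $G$ than the previous one. Regard $G\cap\Lambda_k$ as a graph $G_k$ whose points on the boundary of $\Lambda_k$ are leaves. It has at most $12r$ leaves. Orient the annuli consistently, and number the leaves on each boundary curve in the resulting cyclic order. The \emph{type} of $G_k$ consists of the following data:
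\begin{itemize}
\item the number of leaves on each of the two boundary curves;
\item the set of assignments of outflows to the leaves that are realized by a nowhere-zero flow in $G_k$ with outflow zero at all other vertices; and
\item the set of pairs $(U,h)$, where $U$ is a set of leaves and $0\le h\le3$, such that some $Y\subseteq V(G_k)$ contains exactly the leaves in $U$ and is left by exactly $h$ edges of $G_k$.
\end{itemize}
The number of types is bounded by a function of $r$.

\claim{5}{No two of the graphs $G_k$ have the same type.}
To prove (5), let $G_k$ and $G_{k'}$ have the same type, where $k<k'$. Subdivide the edges of $G$ where they cross the boundary of $\Lambda_{k'}$; the result is still bad. Cut out $\Lambda_{k'}$, and paste in a copy of $\Lambda_k$ so that equally numbered leaves correspond. We obtain a graph $G'$ drawn in $\Sigma$.

By the second item in the definition of type, a nowhere-zero $3$-flow in $G'$ would give one in $G$. By the third item, an edge-cut of size one or three in $G'$ would give an edge-cut of the same size in the subdivision of $G$. So $G'$ is bad. Discard the components of $G'$ that are cycles, and suppress the vertices of degree two. We obtain a bad graph with fewer vertices than $G$ and maximum degree at most five. It has fewer edges than the $5$-regular graph $G$, a contradiction. This proves (5).

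\medskip
By (5), $N$ is at most a constant $N_0$ that depends only on $r$. By (2) and Lemma~\ref{lem:area},
$$|V(G)|\le16L\le960\,rN_0\,\gamma\le960\,rN_0\,g.$$
Since $G$ is $4$-edge-connected by Lemma~\ref{lem:min}, the theorem follows.\qed

\end{document}
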